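# Size Ramsey numbers of stars versus cliques: a threshold independent of the star

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $G\to(H,F)$ if every red–blue colouring of $E(G)$ contains a red $H$ or a blue $F$. The size Ramsey number $\hat r(H,F)$, introduced in [1], is the least number of edges of such a graph $G$.

**Previous results.** Faudree and Sheehan [2] determined the least number of edges of a graph $G\to(K_{1,k},K_n)$ on $k(n-1)+1$ vertices. For $k,n\ge2$ it is

$$
\hat r^*(K_{1,k},K_n)=\begin{cases}\binom{k(n-1)+1}{2}-\binom k2&\text{if $k\ge n$ or $k$ is odd},\\[2pt] \binom{k(n-1)+1}{2}-\frac{k(n-1)}2&\text{otherwise}.\end{cases}
$$

They conjectured that $\hat r(K_{1,k},K_n)=\hat r^*(K_{1,k},K_n)$, and proved this for $k=2$. Pikhurko [5] disproved the conjecture for $n=3$ and $k\ge5$. Miralaei, Omidi and Shahsiah [4] proved it for $n\ge k^3+2k^2+2k$.

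For a fixed graph $F$ with chromatic number $\chi\ge4$, Pikhurko [6] proved that $\hat r(K_{1,k},F)\le\frac12\chi(\chi-2)k^2+o(k^2)$. He conjectured that this is sharp, and proved it for $\chi=4$. I know of no later progress on either conjecture.

**New results.** We replace the cubic threshold of [4] by an absolute constant.

**Theorem 1.** There is an absolute constant $n_0$ such that $\hat r(K_{1,k},K_n)=\hat r^*(K_{1,k},K_n)$ for all $n\ge n_0$ and all $k\ge2$.

We also prove Pikhurko's conjecture.

**Theorem 2.** For every fixed graph $F$ with chromatic number $\chi\ge4$,
$$\hat r(K_{1,k},F)=\tfrac12\chi(\chi-2)k^2+o(k^2)\qquad(k\to\infty).$$

Thus the Faudree–Sheehan formula is exact for all but finitely many cliques, and asymptotically correct for every $n\ge4$. The constant $n_0$ is large and we do not compute it, so for small $k$ the threshold of [4] remains the better one. We do not settle the exact problem for $4\le n<n_0$.

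**Method and credit.** We use the layer decomposition obtained in [4] by iterating a lemma of Pikhurko [6]. The potential function behind it goes back to Favaron [3]. Greedy deletion combined with random splitting is, as I recall, also used in [6]. Lemma 3 is a variant of a lemma in [2].

The new steps are as follows. Estimates for pairs of consecutive layers give Theorem 2 (Section 3). An anticoncentration argument then shows that many vertices have nearly the same neighbourhood in the first layer (Section 4). This reduces the error from $o(k^2)$ to $O(k)$ for a fixed large clique (Section 5). An induction that gains $k/2$ edges at each step removes the remaining error (Section 6).

## 2. Layers

Fix $k\ge2$. For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, let $\operatorname{inc}(X)$ be the number of edges meeting $X$, and let $\deg_X(v)=|N(v)\cap X|$.

Call $X$ *good* if $\Delta(G[X])<k$. Call $G$ *$r$-obstructed* if $V(G)$ is not a union of $r$ good sets. If $G\to(K_{1,k},F)$ and $\chi(F)=r+1$, then $G$ is $r$-obstructed. Otherwise we could partition $V(G)$ into $r$ good sets, colour the edges inside them red, and colour the rest blue.

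Every set of at most $k$ vertices is good. Hence:

> **(★)** In an $r$-obstructed graph, any $j\le r$ good sets leave more than $k(r-j)$ vertices uncovered.

Put
$$f(r)=\binom{kr+1}2-\binom k2=k^2\binom r2+kr+(r-1)\binom k2,\qquad g(r)=\hat r^*(K_{1,k},K_{r+1}).$$
Thus $g(r)=f(r)$ for odd $k$, and $g(r)=\binom{kr+1}2-\max\{\binom k2,\frac{kr}2\}$ for even $k$. Given the upper bounds of [2] and [6], we only need lower bounds on the number of edges of $r$-obstructed graphs.

**Lemma 3.** If a graph has no good $(k+1)$-set, then either its complement has at most $k$ non-isolated vertices, or $k$ is even and the edges of the complement form a matching.

*Proof.* A $(k+1)$-set is good exactly when the complement graph on it has no isolated vertex. Suppose the complement has more than $k$ non-isolated vertices. List them component by component, largest component first, so that each initial segment of each component is connected.

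The first $k+1$ vertices form a good set unless the last of them starts a new component. In that case, if the first component has at least three vertices, replacing its last vertex by vertex number $k+2$ gives a good set. Otherwise all nontrivial components are edges, and $k$ is even. ∎

From now on $G$ is $r$-obstructed and $r\ge3$. Let $T_0=V(G)$. For $i=1,\dots,r$, let the *layer* $B_i$ be a smallest subset of $T_{i-1}$ maximising $k|X|-e(X)$, and put $T_i=T_{i-1}\setminus B_i$. By considering the removal or addition of one vertex, we see that $B_i$ is good and that every vertex of $T_i$ has at least $k$ neighbours in $B_i$.

By (★), $|T_i|=k(r-i)+1+\ell_i$ with $\ell_i\ge0$. In particular $T_i\ne\emptyset$, so $|B_i|\ge k$. For $i\ge2$ we therefore have
$$|B_i|=k+u_i,\qquad u_i=\ell_{i-1}-\ell_i\ge0.$$
Write $B=B_1$, and define the nonnegative quantities
$$a_v=\deg_B(v)-k\quad(v\in T_1),\qquad x=\sum_{v\in T_2}a_v,\qquad \sigma=\ell_1+\frac{e(B)+x}{k},$$
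$$E_i=e(B_i)+\sum_{v\in B_i}\big(\deg_{B_{i-1}}(v)-k\big)\qquad(2\le i\le r).$$
Counting edges gives $e(G)\ge e(B)+x+k\sum_{i\ge1}|T_i|+\sum_{i\ge2}E_i$. Equivalently,
$$e(G)-f(r)\ \ge\ k\sigma+k\sum_{i=2}^r\ell_i+\sum_{i=2}^r\Big(E_i-\binom k2\Big).\tag{1}$$

**Greedy deletion.** Fix $i\ge2$ and let $P_i=B_{i-1}\cup B_i$. Repeatedly delete a vertex of maximum degree from $G[P_i]$. Let $S_j$ be the set of vertices that have degree at least $k+j$ when deleted. This is an initial segment of the deletion order, and $G[P_i\setminus S_j]$ has maximum degree less than $k+j$. By the choice of $B_{i-1}$,
$$E_i\ \ge\ e(P_i)-e(P_i\setminus S_1)-k|S_1|=\sum_{j\ge1}|S_j|.\tag{2}$$

For $i\ge3$, let $\alpha_i$ be the largest size of a good subset of $P_i$, and put
$$U_i=u_{i-1}+u_i,\qquad h_i=\max\{U_i,\alpha_i-k\},\qquad d_i=h_i-U_i.$$
For $1\le L\le r-2$, telescoping gives
$$\sum_{i=L+2}^rU_i=\ell_L+\ell_{L+1}-\ell_{r-1}-\ell_r.\tag{3}$$

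**Lemma 4.** Each of $\sum_{i\text{ odd}}d_i$ and $\sum_{i\text{ even}}d_i$ is at most $\ell_r$. Moreover, there are $d\ge0$ and $Y^*\subseteq T_2$ such that $|Y^*|=k+1+d$, the graph $G[P_2\cup Y^*]$ is $3$-obstructed, and $d+\sum_{i\text{ even}}d_i\le\ell_{r-1}$.

*Proof.* Let $I$ be the set of indices $i\ge3$ of one parity with $d_i>0$. For each $i\in I$, replace the two layers in $P_i$ by one largest good subset of $P_i$. The resulting $r-|I|$ good sets leave $1+\ell_r+\sum_{i\in I}(k-d_i)$ vertices uncovered. Now (★) gives the first assertion.

For the second, use the even indices. If $I=\emptyset$, take $Y^*=T_{r-1}$. Otherwise cover $k(|I|-1)$ of the uncovered vertices by $k$-sets, and let $Y^*$ be the rest. In both cases $r-3$ good sets cover everything outside $P_2\cup Y^*$. ∎

## 3. Pairs of consecutive layers

For $u,d\ge0$ let
$$\phi_{u,d}(\theta)=k-d-\theta(k+u+d),\qquad \Lambda(u,d)=k\int_0^1\phi_{u,d}=\frac k2(k-u-3d).$$
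With $w=\min\{1,u/k\}$, the negative part of $\phi_{u,d}$ has integral at least $k\int_0^1(\theta(1+w)-1)^+\,d\theta\ge kw^2/4$. Since $\phi_{u,d}$ is decreasing and at most $k$,
$$\sum_{j=1}^k\phi_{u,d}(j/k)^+\ \ge\ \Lambda(u,d)+\tfrac14\min\{k,u\}^2-k.\tag{4}$$

**Lemma 5.** For each $0<\varepsilon\le1$ there is $C_\varepsilon$ such that, for $3\le i\le r$,
$$E_i\ge\Lambda(U_i,d_i)+\tfrac14\min\{k,U_i\}^2-\varepsilon k\min\{h_i,2k\}-C_\varepsilon k.$$

*Proof.* If $h_i\ge2k$, the right side is negative. So assume $h_i<2k$, whence $|P_i|<4k$. Fix $1\le j\le k$, and put $\lambda=k+j$, $R=P_i\setminus S_j$ and $\delta=|R|-\lambda\le3k$. Every vertex of $R$ is non-adjacent to at least $\delta$ other vertices of $R$. We claim that
$$\delta\le\lambda h_i/k+\varepsilon h_i+O_\varepsilon(1).\tag{5}$$

We may assume that $\delta$, and hence $k$, is large in terms of $\varepsilon$. Let $\zeta=\varepsilon/4$ and $h=\lfloor(1-\zeta)k\delta/\lambda\rfloor$. Select each vertex of $R$ independently with probability $(1-0.9\zeta)k/\lambda$. The expected number selected is at most $k+h+1-0.6\zeta k$.

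For each vertex of $R$ with fewer than $h$ selected non-neighbours, add $h$ of its non-neighbours to the selection. By Chernoff's inequality, the expected number added is at most $4k\delta e^{-\Omega(\zeta^2\delta)}\le\zeta k/2$.

So some subset of $R$ of size at most $k+h$ contains at least $h$ non-neighbours of every vertex of $R$. Extend it within $R$ to size exactly $k+h$. The result is good, so $h\le h_i$, which gives (5).

Inequality (5) says that $|S_j|\ge\phi_{U_i,d_i}(j/k)-\varepsilon h_i-O_\varepsilon(1)$. Now apply (2) and (4). ∎

The layer $B$ may be arbitrarily large, so $E_2$ needs a different argument. All $o(\cdot)$ terms in Lemma 6 and in (7) are for $k\to\infty$, uniformly in $r$ and $G$.

**Lemma 6.** Let $d$ be as in Lemma 4, $w=\min\{1,u_2/k\}$ and $\beta=\min\{1,e(B)/k^2\}$. Then
$$E_2\ge\Lambda(u_2,d)-e(B)-\frac x2+k^2\Big(-\frac{w^2}4+\frac{w^3}3+\frac{\beta^2}2\Big)-o(k^2).$$

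*Proof.* Write $u=u_2$. The inequality is trivial if one of $E_2,e(B),x,ku,kd$ is at least $4k^2$. Assume otherwise, so that $e(P_2)=O(k^2)$.

For $1\le j<k$, let $a^{(j)}$ be the $(k-j)$-th smallest of the numbers $a_y$, $y\in Y^*$. Then $a^{(j)}\le x/j$. Since $a^{(j)}$ is non-increasing in $j$, we also have $\sum_j(j/k)a^{(j)}\le x/2$.

Fix $k^{5/6}\le j<k$, and put $\theta=j/k$ and $R=P_2\setminus S_j$. Let $Y$ consist of the $k-j$ vertices of $Y^*$ with smallest $a_y$. Each has at most
$$D=2k+u+a^{(j)}-|S_j\cap B_2|=O(k^{7/6})$$
neighbours in $R$.

Put each vertex of $R$ independently into $R_1$ with probability $(k-2k^{2/3})/(k+j)$, and otherwise into $R_2$. By Chernoff's inequality and a union bound over $O(k^2)$ vertices, there is an outcome in which:

- $R_1$ is good;
- every vertex of $R$ has at most $j+o(k)$ neighbours in $R_2$;
- every vertex of $Y$ has at most $\theta D/(1+\theta)+o(k)$ neighbours in $R_2$.

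Hence, for some integer $m=k-\max\{j,\theta D/(1+\theta)\}-o(k)$, either $m\le0$ or $R_2$ together with $m$ vertices of $Y$ is good. In the latter case apply (★) in $G[P_2\cup Y^*]$. In both cases $|S_j|+d\ge m$. Whichever term attains the maximum, this implies
$$|S_j|+\theta|S_j\cap B|+\theta a^{(j)}\ge\phi_{u,d}(\theta)-o(k).$$

Let $s_j=|S_j\cap B|$ if $|S_j|\le k-j$, and $s_j=0$ otherwise. Since $\phi_{u,d}(\theta)\le k-j$, the last inequality remains true with $s_j$ in place of $|S_j\cap B|$. Its left side is nonnegative. Summing over $j$ and using (2) and (4), we get
$$E_2+\sum_{j<k}\frac jk s_j+\frac x2\ge\Lambda(u,d)+\frac{w^2k^2}4-o(k^2).\tag{6}$$

It remains to bound the sum. Suppose the $p$-th deleted vertex, where $p\le k$, lies in $B$ and has $b_p$ later neighbours in $B$. It is counted in $s_j$ only if $j\le\min\{k-p,u+b_p\}$. Its contribution to the sum is therefore at most
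$$\frac{\min\{k-p,u+b_p\}^2}{2k}+1\le\frac{\min\{k-p,u\}^2}{2k}+b_p\Big(1-\frac pk\Big)+1.$$
The first terms on the right add up to at most $k^2(w^2/2-w^3/3)$. Since $b_p\le k$ and $\sum b_p\le e(B)$, the second terms add up to at most $k^2(\beta-\beta^2/2)\le e(B)-k^2\beta^2/2$. Substituting in (6) completes the proof. ∎

Since $U_3\ge u_2$, Lemmas 5 and 6 give
$$E_2+E_3\ge\Lambda(u_2,d)+\Lambda(U_3,d_3)-e(B)-\frac x2+k^2\Big(\frac{w^3}3+\frac{\beta^2}2\Big)-o(k^2).\tag{7}$$

**Proof of Theorem 2.** Here $r=\chi-1\ge3$ is fixed. By (3) and Lemma 4,
$$\frac12\Big(u_2+\sum_{i\ge3}U_i\Big)+\frac32\Big(d+\sum_{i\ge3}d_i\Big)\le\ell_1+\ell_{r-1}+\ell_r\le\sum_{i=1}^r\ell_i.$$
Substitute (7), and Lemma 5 for $i\ge4$ with $\varepsilon$ arbitrarily small, into (1). This gives
$$e(G)\ge f(r)-o(k^2)=\tfrac12(r^2-1)k^2-o(k^2),$$
which matches Pikhurko's upper bound. ∎

## 4. A finer estimate for the first pair

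**Lemma 7.** For each $0<\varepsilon\le1$ there is an integer $M$ with the following property. Let $\tau\ge\max\{\sigma,M\}$, and let $Y\subseteq T_1$ consist of at least $Mk$ vertices, all with $a_y\le\tau$. Then there is a $k$-set $W\subseteq B$ such that $|W\setminus N(y)|\le\varepsilon^2\tau^2$ for at least $4k$ vertices $y\in Y$.

*Proof.* Let $q=\lceil(88/\varepsilon)^2\rceil$, and take $M\ge200q^2$ sufficiently large. We may assume that $|Y|=Mk$. We may also assume that $k>\varepsilon^2\tau^2$, since otherwise any $W$ works. Thus $k$ is large in terms of $\varepsilon$, and $M\le\tau<\sqrt k/\varepsilon$. In particular $|T_1|\le kr$, so $r\ge M\ge q$.

For each $y\in Y$ fix a $k$-set $N_y\subseteq N(y)\cap B$. Partition $B$ into $A_1,\dots,A_q$ by assigning its vertices independently and uniformly. Choose $y,y'\in Y$ independently and uniformly, and put
$$Z_i=|N_y\cap A_i|-|N_{y'}\cap A_i|,\qquad Z=\sum_i|Z_i|.$$

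*We first show that $\Pr(Z\le22\tau)\ge0.98$.* Let $Q_0=\{b\in B:\deg_B(b)\ge k/4\}$, so $|Q_0|\le8\tau$. The graph $G[B]$ has at most $2k\tau$ non-isolated vertices. By Chernoff's inequality, with probability at least $0.99$,
$$\deg_{A_i}(b)<\frac k{2q}\le\deg_{A_i}(v)\le k\qquad\text{for all } i,\ b\in B\setminus Q_0,\ v\in Y.$$

Fix such a partition. Let $\kappa_i$ be the $qk$-th smallest of the numbers $\deg_{A_i}(v)$, $v\in Y$. Choose disjoint sets $Y_i\subseteq Y$ of size $k-\kappa_i$ whose vertices satisfy $\deg_{A_i}(v)\le\kappa_i$. Each set $(A_i\setminus Q_0)\cup Y_i$ is good, so (★) gives
$$\sum_i\kappa_i\ge k-\ell_1-|Q_0|\ge k-9\tau.$$

All but at most $q^2k$ vertices $v\in Y$ satisfy $\deg_{A_i}(v)\ge\kappa_i$ for every $i$. For these vertices $\sum_i|\deg_{A_i}(v)-\kappa_i|\le10\tau$, and so $\sum_i\big||N_v\cap A_i|-\kappa_i\big|\le11\tau$. Hence $\Pr(Z\le22\tau)\ge0.99-2q^2/M\ge0.98$.

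*Now suppose that the lemma fails.* Then no set $N_y$ can serve as $W$. So with probability at least $1/2$ we have $D:=|N_y\setminus N_{y'}|>\varepsilon^2\tau^2$. Condition on such a pair $y,y'$.

Each $Z_i$ is a sum of $2D$ independent centred variables bounded by $1$. Its variance is $V=2Dq^{-1}(1-q^{-1})\ge D/q\ge1$. Thus $\mathbb EZ_i^4\le3V^2+V\le4V^2$, and Hölder's inequality gives $\mathbb E|Z_i|\ge\sqrt V/2$. Also $\mathbb EZ^2\le q^2V$. By the Paley–Zygmund inequality, with probability at least $1/16$,
$$Z\ge q\sqrt V/4\ge\sqrt{qD}/4>22\tau.$$
Therefore $\Pr(Z>22\tau)\ge1/32$, a contradiction. ∎

**Lemma 8.** There is an absolute integer constant $M_1$ such that, if $r\ge M_1$ and $\tau$ is an integer with $\max\{\sigma,M_1\}\le\tau\le k/M_1$, then
$$E_2\ge\frac{k^2}2-k\ell_{10}-\frac59e(B)-\frac{k\tau}{10}.$$

*Proof.* Choose a small absolute constant $\varepsilon>0$, and then $M_1$ large in terms of $\varepsilon$. The constants in $O(\cdot)$ do not depend on $\varepsilon$ or $M_1$.

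**Step 1: a reference neighbourhood.** At most $k/\varepsilon$ vertices of $T_{10}$ have $a_y>\varepsilon\tau$. So Lemma 7 gives a $k$-set $W\subseteq B$ and a $4k$-set $Y\subseteq T_{10}$ such that, writing $\delta_v=|W\setminus N(v)|$,
$$a_y\le\varepsilon\tau,\qquad\delta_y\le\varepsilon^2\tau^2\qquad(y\in Y).$$
Put $D=\lceil2\varepsilon^2\tau^2\rceil\ge\tau$. Then $\deg_{B\setminus W}(y)=a_y+\delta_y\le D$ for $y\in Y$. We claim that
$$\sum_{z\in B_2}\sqrt{\delta_z}=O(k\sqrt D)=O(\varepsilon k\tau).\tag{8}$$

Since $|B_2|\le2k$ and $\delta_z\le k$, this is clear if $D\ge k/20$. Otherwise it suffices to show that fewer than $13D$ vertices of $B_2$ have $\delta_z\ge13D$.

Suppose that $Z$ is a set of $13D$ such vertices, and let $Q_0$ be as in Lemma 7. Then $Z\cup(W\setminus Q_0)$ is good. Take $Y'\subseteq Y$ of size $k-D$. At most $2D$ vertices of $B\setminus W$ have at least $k/2$ neighbours in $Y'$. Removing these vertices and $Q_0$ from $Y'\cup(B\setminus W)$ gives a second good set. The two good sets leave at most
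$$|T_1|-13D-(k-D)+8\tau+2D\le k(r-2)$$
vertices uncovered, contrary to (★). This proves (8).

**Step 2: a chain in $B$.** Let $Q=\{b\in B:\deg_B(b)\ge0.9k\}$ and $s=|Q|\le3\tau$. For $v\in B_2\cup Y$, choose a $k$-set $N_v$ with $N(v)\cap W\subseteq N_v\subseteq N(v)\cap B$. For $v\in Q$, choose a $k$-set $N_v$ with $N(v)\cap B\subseteq N_v\subseteq B$, and put $a_v=0$.

Order $B$ by independent uniform labels in $[0,1]$. For $0\le i\le k$, let $C_i$ be the shortest initial segment containing $i$ elements of $W$. Put $\xi_v=\max_i\big||N_v\cap C_i|-i\big|$. For $v\in B_2\cup Y\cup Q$ we then have
$$\deg_{C_i}(v)\le i+a_v+\xi_v,\qquad\deg_{B\setminus C_i}(v)\le k-i+a_v+\xi_v.\tag{9}$$

Let $\delta=|W\setminus N_v|$. If $\delta=0$, then $\xi_v=0$. Otherwise the elements of $N_v\triangle W$ determine a uniformly random walk with $\delta$ steps up and $\delta$ steps down. For integers $t\ge1$, the reflection principle gives
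$$\Pr(\xi_v\ge t)\le2\binom{2\delta}{\delta+t}\Big/\binom{2\delta}{\delta}\le2e^{-t^2/(2\delta)}.$$
So $\mathbb E\xi_v\le3\sqrt\delta$. Here $\delta=\delta_v$ for $v\in B_2\cup Y$, and $\delta\le k$ for $v\in Q$. By Step 1 and Markov's inequality, with probability at least $1/2$,
$$\sum_{v\in B_2\cup Y\cup Q}\xi_v=O(\varepsilon k\tau).\tag{10}$$

Let $i_0=200\tau+\lceil k^{1/3}\rceil$. With probability greater than $1/2$, for all $b\in B\setminus Q$ and $i_0\le i\le k-i_0$,
$$\deg_{C_i}(b)\le0.95\,i,\qquad\deg_{B\setminus C_i}(b)\le0.95(k-i).\tag{11}$$
Indeed, except with probability $e^{-\Omega(i)}$, the interval $[0,1.01i/k]$ contains more than $i$ labels from $W$ and at most $0.95i$ labels from $N(b)\cap B$. The second inequality is symmetric. A union bound over $i$ and the at most $2k\tau$ non-isolated vertices of $G[B]$ gives (11).

Fix a chain and numbers $\xi_v$ satisfying (9)–(11). These properties survive replacing every $C_i$ by $B\setminus C_{k-i}$. So we may also assume that
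$$\sum_{i=0}^k|Q\setminus C_i|\le s(k+1)/2.\tag{12}$$
By (10), there are a $k$-set $Y_0\subseteq Y$ and an integer $\gamma=O(\varepsilon\tau)$ with $a_y+\xi_y\le\gamma$ for all $y\in Y_0$. As $\varepsilon$ is small, $\gamma\le\tau$.

**Step 3: finding vertices of large degree.** Put $i_1=\ell_{10}+\gamma+1$ and $t=u_2+s+i_1\le6\tau$.

*Claim.* If $i_0\le i\le k-i_0$, then every $Z\subseteq B_2\cup Q$ with $|Z|\ge k+t-i$ contains a vertex $z$ with $\deg_Z(z)+\deg_{C_i\setminus Q}(z)\ge k$.

Suppose not. Passing to a subset, assume that $|Z|=k+t-i$. Then $Z\cup(C_i\setminus Q)$ is good, by (11) and $t<0.05i$. By (9) and (11), the union of $B\setminus(C_i\cup Q)$ with $i-\gamma$ vertices of $Y_0$ is also good. These two sets, together with $B_3,\dots,B_{10}$, leave
$$(k+u_2+s)-(k+t-i)+|T_{10}|-(i-\gamma)=k(r-10)$$
vertices uncovered. This contradicts (★) and proves the claim.

**Step 4: counting.** Start with $Z=B_2\cup Q$, which has size $k+t-i_1$. For $i=i_1,\dots,k-i_0$, apply the claim with index $i'=\max\{i,i_0\}$, and delete the resulting vertex $z_i$ from $Z$. By (9), at the time of deletion,
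$$\deg_Z(z_i)-\deg_Q(z_i)\ge k-i'-a_{z_i}-\xi_{z_i}-|Q\setminus C_{i'}|.$$

We sum over $i$. We have $e(B_2\cup Q)\le e(B_2)+\sum_{z\in B_2\cup Q}\deg_Q(z)$, and fewer than $t+i_0$ vertices remain undeleted. So the left sides add up to at most $e(B_2)+s(t+i_0)$. Using (10) and (12), we obtain
$$E_2=e(B_2)+\sum_{z\in B_2}a_z\ge\frac{k^2}2-ki_1-\frac{sk}2-O(\varepsilon k\tau+i_0^2).$$

Now $ki_1=k\ell_{10}+O(\varepsilon k\tau)$ and $i_0^2=O(\varepsilon k\tau)$. Also $0.9ks\le e(B)+s^2$, so $sk/2\le\frac59e(B)+O(\varepsilon k\tau)$. The lemma follows when $\varepsilon$ is small enough. ∎

## 5. Stability

Call a layer *matched* if it induces $K_k$ minus a perfect matching. Let $\nu\le r$ be the number of matched layers.

**Proposition 9.** There are absolute constants $c,C,r_0>0$ such that, for all $k\ge2$ and $r\ge r_0$,
$$e(G)\ge f(r)+ck\Big(\sigma+\sum_{i=2}^r\ell_i\Big)-Ck(1+\nu).$$

*Proof.* All constants in this proof are absolute. We first show that, for some $0<c_1\le1/4$,
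$$E_2+E_3\ge k^2-(1-c_1)k\sigma-3k\ell_{10}-O(k).\tag{13}$$
This is trivial if $k$ is bounded or $\sigma\ge2k$. So assume that $k$ is large and $\sigma<2k$.

If $\sigma\le k/(2M_1)$, apply Lemma 8 with $\tau=\lceil\sigma\rceil+M_1$. Since $d_3\le\ell_r$ and $U_3\le h_3\le\ell_1$, Lemma 5 with $\varepsilon=1/18$ gives
$$E_3\ge\tfrac12k^2-\tfrac59k\ell_1-\tfrac32k\ell_r-O(k).$$
Adding the two bounds proves (13), because $\frac59+\frac1{10}<\frac34$.

If $\sigma>k/(2M_1)$, use (7) and $u_2+U_3\le2\ell_1-\ell_2$ to get
$$E_2+E_3\ge k^2-k\sigma-3k\ell_{10}+\Big[\frac x2+\frac{k\ell_2}2+k^2\Big(\frac{w^3}3+\frac{\beta^2}2\Big)\Big]-o(k^2).$$
Since $e(B)+x+ku_2+k\ell_2=k\sigma>k^2/(2M_1)$, the bracket is $\Omega(k^2)$. As $k^2>k\sigma/2$, this proves (13).

Let $N$ be the number of indices $i\ge4$ with $E_i<\binom k2$. Apply Lemma 5 with $\varepsilon=1/10$ to these indices. By (3) and Lemma 4,
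$$\sum_{i\ge4}\Big(\binom k2-E_i\Big)\le k\sum_{i\ge4}(0.6U_i+1.6d_i)+O(kN)\le0.6k(\ell_2+\ell_3)+2k\ell_r+O(kN).$$
Since $3\ell_{10}+2\ell_r\le0.8(\ell_4+\dots+\ell_{10})$, substitution in (1) gives, for some constant $C'$,
$$e(G)-f(r)\ge c_1k\sigma+\frac k5\sum_{i\ge2}\ell_i-C'k(1+N).\tag{14}$$

To bound $N$, suppose that $h_i=0$ and $E_i<\binom k2$. Then $B_{i-1}$ and $B_i$ both have size $k$, and $B_i$ is not a clique. If the complement of $G[P_i]$ had at most $k$ non-isolated vertices, a $k$-set containing them would span fewer edges than $B_{i-1}$, contrary to the choice of $B_{i-1}$. So by Lemma 3, $k$ is even and this complement is a matching with more than $k/2$ edges. The choice of $B_{i-1}$ now forces $B_{i-1}$ to be matched.

By (3) and Lemma 4, $\sum_{i\ge L+2}h_i\le2\ell_L$ for $1\le L\le r-2$. Hence $N\le L+2\ell_L+\nu$. Take $L=\lceil20C'\rceil+1$ and $r_0\ge\max\{M_1,L+2\}$. Then $2C'\ell_L\le\frac1{10}\sum_{i=2}^L\ell_i$, and the proposition follows from (14). ∎

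## 6. The exact result

Put $\omega=f(r)-f(r-1)=k^2r-\binom k2$.

**Lemma 10.** There is an absolute integer constant $r_1\ge r_0$ such that, if $r\ge r_1$ and $e(G)<g(r)$, then some good set $X$ has $\operatorname{inc}(X)\ge\omega+k/2$.

*Proof.* Suppose that every good set has $\operatorname{inc}(X)<\omega+k/2$. A layer $B_i$ of size $k$ is completely joined to $T_i$. Its vertices therefore satisfy
$$\deg(v)\ge k(i-1)+\deg_{B_i}(v)+|T_i|\ge k(r-1)+1+\deg_{B_i}(v).\tag{15}$$
We first choose a set $Y$, partitioned into *blocks*.

*Case I: $\nu\ge10$.* Let $Y$ be the union of ten matched layers. Its blocks are its non-adjacent pairs. By (15), its vertices have degree at least $kr-1$.

*Case II: $\nu<10$.* Since $g(r)\le f(r)$, Proposition 9 gives $\sigma+\sum_i\ell_i=O(1)$. Thus $h_i=0$ for all but $O(1)$ indices. By the argument following (14), all but $O(1)$ layers are then cliques of size $k$.

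The union of these layers, omitting $B_1$, is a clique whose vertices have degree at least $kr$. Fewer than $k$ of them have larger degree, since any $k$ such vertices would meet at least $\omega+k$ edges. Discard those vertices. We obtain a clique $Y$ with $|Y|\ge k(r-O(1))$, all of whose vertices have degree exactly $kr$. Equality in (15) also gives $a_y=0$ for $y\in Y$. The blocks are single vertices.

In both cases $|Y|\ge10k$. Call a $k$-subset of $Y$ *standard* if it is a union of blocks. Every standard set meets at least $\omega-k/2$ edges.

**Removing vertices of small degree.** Let $J$ be the set of vertices $b\notin Y$ such that $X\cup\{b\}$ is good for some standard set $X$. For such $b$ and $X$,
$$\omega+k/2>\operatorname{inc}(X\cup\{b\})\ge\omega-k/2+\deg(b)-(k-1),$$
so $\deg(b)<2k$.

We claim that $\operatorname{inc}(J)<k$. Otherwise take a minimal $J'\subseteq J$ with $\operatorname{inc}(J')\ge k$. Then $\operatorname{inc}(J')<3k$. Also $|J'|\le k$, since each vertex of $J'$ lies on an edge meeting no other vertex of $J'$. As $|Y|\ge10k$, some standard set $X$ has no edge to $J'$. The good set $X\cup J'$ meets at least $\omega+k/2$ edges, a contradiction.

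Hence $J$ is good, and there is a standard set $X_0$ with no edge to $J$. Put $K=V(G)\setminus J$. Since $J\cup X_0$ is good, $G'=G[K\setminus X_0]$ is $(r-1)$-obstructed. So $|K|=kr+1+p$ for some $p\ge0$. If $p=0$, then $G'$ has no good $(k+1)$-set, by (★).

**Conclusion of Case I.** A vertex outside $Y$ with a non-neighbour in $Y$ belongs to $J$. So each vertex of $X_0$ is adjacent to every other vertex of $K$ except its partner. Thus $\operatorname{inc}(X_0)=\omega-k/2+kp$, which forces $p=0$.

The complement of $G'$ has more than $k$ non-isolated vertices, so by Lemma 3 its edges form a matching. The same then holds for the complement of $G[K]$. As $k$ is even, $e(G)\ge\binom{kr+1}2-kr/2\ge g(r)$, a contradiction.

**Conclusion of Case II.** Every vertex of $Y$ with no neighbour in $J$ is non-adjacent to exactly $p$ other vertices of $K$.

If $p=0$, then all non-edges of $G[K]$ lie in $K\setminus X_0$. By Lemma 3, either there are at most $\binom k2$ of them, or $k$ is even and there are at most $kr/2$. Then $e(G)\ge g(r)$, a contradiction. So $p\ge1$.

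By the definition of $J$, each vertex of $K\setminus Y$ has fewer than $k$ non-neighbours in $Y$. Apply Lemma 7 with $\varepsilon=1$ and $\tau=\max\{\sigma,M\}=O(1)$. It gives a $k$-set $W\subseteq B$ and $4k$ vertices of $Y$, each with at most $\tau^2$ neighbours in $B\setminus W$. Every vertex of $K\cap B$ is adjacent to more than $3k$ of them, so $|K\cap B|\le k+2\tau^2$. Consequently $p\le\ell_1+2\tau^2=O(1)$, and $|K\setminus Y|=O(k)$.

For each $y\in Y\setminus X_0$ with no neighbour in $J$, choose one non-neighbour in $K\setminus Y$. These pairs form vertex-disjoint stars in the complement of $G'$, centred in $K\setminus Y$. Each star has fewer than $k$ leaves. Discard the $O(k)$ stars with only one leaf. At least $k(r-O(1))$ leaves remain.

If $r_1$ is large enough, we can therefore form $p+1$ disjoint groups of stars, each with more than $k$ and at most $2k$ leaves. Every group includes a star with at least two leaves, so by Lemma 3 its vertex set contains a good $(k+1)$-set. These $p+1$ disjoint good sets leave
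$$k(r-1)+1+p-(p+1)(k+1)=k(r-p-2)$$
vertices of $G'$ uncovered, contrary to (★). ∎

**Proof of Theorem 1.** Let $m(r)$ be the least number of edges of an $r$-obstructed graph, and let $\Gamma(r)=\max\{0,g(r)-m(r)\}$. Proposition 9 gives $\Gamma(r_1)\le Ck(1+r_1)$.

Suppose that $r>r_1$ and $\Gamma(r)>0$. Take an $r$-obstructed graph with $m(r)$ edges and delete the good set given by Lemma 10. The remaining graph is $(r-1)$-obstructed, so $m(r)\ge m(r-1)+\omega+k/2$. Since $g(r)-g(r-1)\le\omega$, we conclude that
$$\Gamma(r)\le\max\{0,\Gamma(r-1)-k/2\}\qquad\text{for all }r>r_1.$$

Hence $\Gamma(r)=0$ whenever $r\ge r_1+2C(1+r_1)$, a bound independent of $k$. For these $r$,
$$g(r)\le m(r)\le\hat r(K_{1,k},K_{r+1})\le\hat r^*(K_{1,k},K_{r+1})=g(r).\qquad∎$$
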